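\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\riem}{\Sigma}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\newcommand{\Tr}{\mathfrak{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The norm of transmission through Jordan curves]{The norm of transmission through Jordan curves on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Riemann surface be cut by finitely many disjoint Jordan curves into pieces $\riem_1$ and $\riem_2$, with $\riem_1$ connected. Schippers and Staubach proved that if the curves are quasicircles, then transmission of harmonic functions from $\riem_1$ to $\riem_2$ is bounded in the Dirichlet semi-norm.

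We prove the converse, and we show that the square of the essential norm of transmission lies between $3Q/16$ and $Q$, where $Q$ is the infimal dilatation of a quasiconformal reflection defined near the curves. For a single curve we also obtain a two-sided estimate for the norm itself, and a sharp upper bound. No constant depends on the genus. On the sphere, the result reverses Ahlfors' inequality for the Fredholm eigenvalue up to an absolute factor.
\end{abstract}

\maketitle

\section{Introduction}

Let a Jordan curve $\Gamma$ divide a compact Riemann surface $R$ into two pieces $\riem_1$ and $\riem_2$. The \emph{transmission} $\Tr h$ of a harmonic function $h$ of finite Dirichlet energy on $\riem_1$ is the harmonic function of finite energy on $\riem_2$ with the same boundary values, if there is one. E.~Schippers and W.~Staubach \cite{SS_transmission} proved that $\Tr$ exists and is bounded when $\Gamma$ is a quasicircle. Is this hypothesis necessary, and what determines the size of $\Tr$? In this paper we show that it is necessary even for the existence of transmission (Theorem \ref{th:characterization}). Our main result (Theorem \ref{th:main}) is that the essential norm satisfies
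\begin{equation}\label{eq:intro_essential}
 \tfrac{3}{16}\,Q(\Gamma)\le \|\Tr\|_e^2\le Q(\Gamma),
\end{equation}
where $Q(\Gamma)$ is the infimal dilatation of a quasiconformal reflection defined near $\Gamma$. Both statements hold in every genus and for any finite number of curves.

The norm itself also depends on how much room there is on the two sides of the curve. Suppose that a single curve $\Gamma$ has collars of conformal widths $L_1$ and $L_2$, and let $K(w)$ be the extremal dilatation of the welding map $w$ between them. We show that
\begin{equation}\label{eq:intro_norm}
 \tfrac{3}{16}\tanh L_1\tanh L_2\,K(w)\le\|\Tr\|^2\le \coth L_1\coth L_2\,K(w).
\end{equation}
Furthermore, if a collar of width $L$ in $\riem_2$ has a $K$-quasiconformal reflection into $\riem_1$, then $\|\Tr\|\le\sqrt K\coth L$, and this bound is attained for every $K$ and $L$ (Theorem \ref{th:sharp}).

Schippers and Staubach extended their theorem to finitely many quasicircles in \cite{SS_scattering}; see also \cite[Theorem 2.27]{SS_Schiffer}. These results are sufficient conditions, with unspecified constants. On the sphere they proved the converse \cite{SS_reflection}, using the theorem that quasisymmetries are exactly the homeomorphisms which act boundedly on the homogeneous space $\dot H^{1/2}$ of the circle, see S.~Nag and D.~Sullivan \cite{NS}. Our qualitative converse is a variant of that argument. Our upper bounds rest on the quasi-invariance of energy, as in L.~Ahlfors \cite{Ahlfors}.

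The main work is in the lower bounds, which to our knowledge are new even on the sphere. The usual route, through quadrilaterals and the Beurling--Ahlfors extension \cite{BA}, produces a reflection whose dilatation is exponential in $\|\Tr\|^2$. Our bound is linear, which is the correct order. In terms of the Grunsky norm $\kappa$ and the reflection coefficient $k$ of a planar quasicircle, Ahlfors' inequality is $\kappa\le k$, and R.~K\"uhnau \cite{Kuhnau81} showed that it can be strict. We obtain
\[ 1-k\ge\tfrac3{16}(1-\kappa). \]
The reverse inequality $k\le 3\kappa/(2\sqrt2)$ given by S.~Krushkal \cite{Krushkal06} is stronger for small $\kappa$, but carries no information once $\kappa\ge2\sqrt2/3$. A related assertion in \cite{Krushkal24} is discussed in Remark \ref{re:Kuhnau}. We do not claim that $3/16$ is the best constant.

Following E.~Reich and K.~Strebel \cite{RS}, we approximate the welding map by extremal maps of polygons. If the quadratic differential $q$ of such a map were a square, then $\operatorname{Re}\int\sqrt q$ would be the natural test function. Zeros of odd order prevent this, as is well known from the work of K\"uhnau and Krushkal, and there is no bound on their number. We replace the missing choice of sign along each trajectory by a choice of vector in a Euclidean space. A lemma on chords shows that this costs only a fixed factor, however many zeros there are. Its proof sorts the chords by their distance in the crossing graph, a device borrowed from A.~Gy\'arf\'as' work on colouring circle graphs \cite{Gyarfas}.

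The letter $C$ stands for constants whose values play no role and may change between occurrences.

\section{Preliminaries}

\subsection{Collars, reflections and welding maps}

Throughout, $R$ is a compact Riemann surface and $\Gamma=\Gamma_1\cup\dots\cup\Gamma_m$ is a union of disjoint Jordan curves. As in \cite{SS_transmission}, the curves are strip-cutting: each has a neighbourhood with a conformal chart onto an annulus, in which it separates the boundary circles. A curve is a \emph{quasicircle} if its image in such a chart is a planar quasicircle. We assume that $R\setminus\Gamma$ is the disjoint union of open sets $\riem_1$ and $\riem_2$ lying on opposite sides of each $\Gamma_j$, and that $\riem_1$ is connected. (If it were not, a locally constant function could have a transmission of positive energy.)

For $0<L\le\infty$ let $\mathbb A_L=\{e^{-L}<|z|<1\}$. We set $\tanh\infty=\coth\infty=1$.

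\begin{definition}
A \emph{collar of width $L$} of $\Gamma_j$ in $\riem_k$ is a domain $A\subset\riem_k$ with a conformal or anticonformal map onto $\mathbb A_L$ which extends to a homeomorphism of $A\cup\Gamma_j$ onto $\mathbb A_L\cup\cir$.

Let $A$ be a union of disjoint collars in $\riem_2$, one for each curve. A \emph{$K$-reflection on $A$} is an injective, orientation-reversing, $K$-quasiconformal map $\rho:A\to\riem_1$ which extends continuously by the identity on $\Gamma$. We denote by $Q(\Gamma)$ the infimum of those $K$ for which there is a $K$-reflection on some such $A$.
\end{definition}

Collars exist by \cite[Section 2.2]{SS_transmission}. Fix disjoint collars of the curves $\Gamma_j$ in $\riem_k$, with charts $\phi_{kj}$. We take $\phi_{1j}$ conformal and $\phi_{2j}$ anticonformal, so that the \emph{welding maps}
\[ w_j=\phi_{1j}\circ\phi_{2j}^{-1}:\cir\to\cir \]
preserve orientation. When $m=1$ we omit the index $j$, and denote the two widths by $L_1$ and $L_2$.

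An orientation-preserving homeomorphism $w$ of $\cir$ is quasisymmetric if and only if it extends to a quasiconformal self-map $F$ of the unit disk $\disk$ \cite{BA}. Writing $K[\,\cdot\,]$ for maximal dilatation, set
\[ K(w)=\inf_F K[F],\qquad H(w)=\inf_{F,\,L>0}K[F|_{\mathbb A_L}],\qquad H_\zeta(w)=\inf_{F,\,N}K[F|_{N\cap\disk}]. \]
Here $F$ ranges over these extensions, and $N$ over the neighbourhoods of a point $\zeta\in\cir$. We will use the following localization theorem.

\begin{theorem}[R.~Fehlmann \cite{Fehlmann}; see also {\cite[Chapter 17]{GL}}]\label{th:Fehlmann}
If $w$ is quasisymmetric, then $H(w)=\max_{\zeta\in\cir}H_\zeta(w)$.
\end{theorem}

\begin{lemma}\label{le:welding}
The curve $\Gamma_j$ is a quasicircle if and only if $w_j$ is quasisymmetric. If this holds for all $j$, then $Q(\Gamma)=\max_jH(w_j)$.
\end{lemma}

\begin{proof}
A quasiconformal map of a plane domain agrees on any given compact subset with a quasiconformal map of the sphere \cite[Theorem II.8.1]{LV}. Hence a quasiconformal extension of $w_j$ to some $\mathbb A_L$ agrees near $\cir$ with an extension to $\disk$. Now $\rho\mapsto\phi_{1j}\circ\rho\circ\phi_{2j}^{-1}$ identifies reflections near $\Gamma_j$ with extensions of $w_j$ near $\cir$, and preserves dilatation. This proves the formula for $Q(\Gamma)$. Since planar quasicircles admit quasiconformal reflections, it also shows that $w_j$ is quasisymmetric if $\Gamma_j$ is a quasicircle.

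Conversely, let $F$ be a quasiconformal extension of $w_j$. For $z$ near $\cir$, put $\Psi(z)=\phi_{1j}^{-1}(F(z))$ if $|z|\le1$, and $\Psi(z)=\phi_{2j}^{-1}(1/\bar z)$ if $|z|\ge1$. This is a homeomorphism which is quasiconformal off $\cir$, and therefore quasiconformal. It takes $\cir$ onto $\Gamma_j$. Composing it with an annular chart and applying the same extension theorem, we see that $\Gamma_j$ is a quasicircle.
\end{proof}

\subsection{Dirichlet spaces and boundary values}

Write $D_\Omega(u)=\iint_\Omega|\nabla u|^2$ for the Dirichlet energy, and $\Dh(\Omega)$ for the space of harmonic functions of finite energy. For a function $f$ on $\cir$ with Poisson integral $Pf$, let
\[ E(f)=D_\disk(Pf)=2\pi\sum_n|n|\,|\hat f(n)|^2,\qquad \|f\|_2^2=2\pi\sum_n|\hat f(n)|^2. \]
The space $H^{1/2}$ has squared norm $E(f)+\|f\|_2^2$, and embeds compactly in $L^2$. For vector-valued functions these quantities are summed over the components. If $f,g:\cir\to\mathbb R^d$, with $f$ continuous and $g$ Lipschitz, then Parseval's identity gives
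\begin{equation}\label{eq:pairing}
 \Big|\int_{\cir}\langle f,dg\rangle\Big|\le E(f)^{1/2}E(g)^{1/2}.
\end{equation}
We represent $f\in H^{1/2}$ by the non-tangential limits of $Pf$. These exist quasi-everywhere (q.e.), that is, off a set of logarithmic capacity zero. By the weak-type inequality for capacity, a convergent sequence in $H^{1/2}$ has a subsequence converging q.e.\ to its limit \cite[Chapter 3]{Primer}.

The collar charts make $\riem_k\cup\Gamma$ a compact bordered surface, and the following facts about its Dirichlet problem are standard (see \cite{SS_transmission,SS_scattering}). For $h\in\Dh(\riem_k)$, the function $h\circ\phi_{kj}^{-1}$ has non-tangential limits q.e., equal q.e.\ to its Sobolev trace $f_j\in H^{1/2}$. We call $(f_1,\dots,f_m)$ the \emph{data} of $h$. Every element of $(H^{1/2})^m$ is the data of exactly one $h$. This $h$ minimizes the energy among functions with those traces, and is continuous up to $\Gamma$ if the data are continuous. Since $\riem_1$ is connected, the trace and Poincar\'e inequalities give
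\begin{equation}\label{eq:Poincare}
 \sum_j\|f_j\|_{H^{1/2}}^2\le C\,D_{\riem_1}(h)\qquad\text{if } h\in\Dh(\riem_1)\text{ and }\hat f_1(0)=0.
\end{equation}

\begin{definition}
Let $h\in\Dh(\riem_1)$ have data $(f_j)$. Its \emph{transmission} $\Tr h$, if it exists, is the element of $\Dh(\riem_2)$ whose data equal $(f_j\circ w_j)$ q.e.
\end{definition}

This is the definition of \cite{SS_transmission}, written in collar charts. The norm of $\Tr$ is always taken with respect to the Dirichlet semi-norms, modulo locally constant functions.

\begin{lemma}\label{le:energy}
If $u$ has finite energy on $\mathbb A_L$ and trace $f$ on $\cir$, then $D_{\mathbb A_L}(u)\ge\tanh L\,E(f)$. If $h\in\Dh(\riem_k)$ has data $(f_j)$, then
\begin{equation}\label{eq:energy_compact}
 \Big|D_{\riem_k}(h)-\sum_jE(f_j)\Big|\le C\sum_j\|f_j\|_2^2,
\end{equation}
and when $m=1$,
\begin{equation}\label{eq:energy_explicit}
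 \tanh L_k\,E(f)\le D_{\riem_k}(h)\le\coth L_k\,E(f).
\end{equation}
\end{lemma}

\begin{proof}
By shrinking the collars and passing to a limit, we may assume that they have finite width and analytic inner boundary. If $u(e^{-t+i\theta})=\sum a_n(t)e^{in\theta}$, then
\[ D_{\mathbb A_L}(u)=2\pi\sum_n\int_0^L\big(|a_n'|^2+n^2|a_n|^2\big)\,dt. \]
Given $a_n(0)=\hat f(n)$, the minimum of the $n$th integral is $|n|\tanh(|n|L)|\hat f(n)|^2$. This proves the first claim. Under the further condition $a_n(L)=0$, the minimum is $|n|\coth(|n|L)|\hat f(n)|^2$ for $n\ne0$, and $|\hat f(0)|^2/L$ for $n=0$.

Restriction of $h$ to the collars bounds $D_{\riem_k}(h)$ below by the first minima. Extension of the second minimizers by zero bounds it above by the second minima. Both multipliers differ from $|n|$ by a bounded amount, which gives \eqref{eq:energy_compact}. When $m=1$ we may subtract a constant so that $\hat f(0)=0$, and \eqref{eq:energy_explicit} follows.
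\end{proof}

\subsection{Composition operators}

The essential norm $\|T\|_e$ of a bounded operator between Hilbert spaces is its distance to the compact operators. Equivalently, it is the supremum of $\limsup\|Tx_n\|$ over weakly null sequences of unit vectors. We write $C_wf=f\circ w$. The norms $\|C_w\|$ and $\|C_w\|_e$ refer to $H^{1/2}$ modulo constants, with squared norm $E$. The next lemma is a small extension of results in \cite{NS}.

\begin{lemma}\label{le:composition}
Let $w$ be an orientation-preserving homeomorphism of $\cir$.
\begin{enumerate}
\item If $f\circ w\in H^{1/2}$ for every continuous $f\in H^{1/2}$, then $w$ is quasisymmetric.
\item If $w$ is quasisymmetric, then $C_w$ is bounded on $H^{1/2}$, and
\[ \|C_w\|^2\le K(w),\qquad \|C_w\|_e^2\le H(w). \]
\item If $w$ is quasisymmetric and $M>\|C_w\|_e^2$, then there is a $C$ such that
\begin{equation}\label{eq:Garding}
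 E(f\circ w)\le M\,E(f)+C\|f-\hat f(0)\|_2^2\qquad\text{for all } f\in H^{1/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the closed graph theorem, $C_w$ is bounded on $H^{1/2}\cap C(\cir)$ with the norm $\|f\|_\infty+E(f)^{1/2}$. Take four points of $\cir$ which make $\disk$ a quadrilateral of modulus one. The real and imaginary parts of the conformal map onto the unit square both have norm $2$. Their images under $C_w$ equal $0$ and $1$ on opposite sides of the preimage quadrilateral, and have energy at most $C$. So the modulus of the preimage lies in $[1/C,C]$. Applied to the vertices $x-t,x,x+t,\infty$ in the half-plane model, this is the Beurling--Ahlfors condition for $w^{-1}$.

(2) Let $F$ be a quasiconformal extension of $w$. For continuous $f\in H^{1/2}$ put $g=Pf\circ F$. Then
\[ E(f\circ w)\le D_\disk(g)\le K[F]\,E(f). \]
On each compact subset of $\disk$, both $Pf$ and its gradient are bounded by $C\|f\|_2$. Splitting the integral $D_\disk(g)$ at $|z|=e^{-L}$ therefore gives
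\[ E(f\circ w)\le K[F|_{\mathbb A_L}]\,E(f)+C\|f\|_2^2. \]
For the same reason, the mean of $g$ over $|z|=1/2$ is at most $C\|f\|_2$ in modulus. It differs from the mean over $\cir$ by at most $CD_\disk(g)^{1/2}$. Thus $\|f\circ w\|_{H^{1/2}}\le C\|f\|_{H^{1/2}}$.

For general $f$, take trigonometric polynomials $f_n\to f$. Then $f_n\circ w$ converges in $H^{1/2}$, and along a subsequence both sequences converge q.e. Quasisymmetries preserve sets of capacity zero \cite{AR}, so the limit is $f\circ w$ q.e. Hence all three estimates hold on $H^{1/2}$. The bound for $\|C_w\|_e$ follows from the second, since a weakly null sequence of functions of mean zero tends to zero in $L^2$.

(3) Otherwise there are $f_n$ of mean zero with $E(f_n)=1$ and $E(f_n\circ w)>M+n\|f_n\|_2^2$. As $C_w$ is bounded, $\|f_n\|_2\to0$. So $f_n$ is weakly null and $\|C_w\|_e^2\ge M$, a contradiction.
\end{proof}

\subsection{Extremal maps of polygons}

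Let $Z\subset\cir$ be a finite set, always with at least four points. A \emph{polygon differential} for $Z$ is a rational quadratic differential $q\,dz^2$ which is real along $\cir$, is holomorphic on $\sphere$ except for at most simple poles in $Z$, and satisfies $\iint_\disk|q|=1$. Away from its zeros and poles it has natural coordinates $\xi+i\eta=\int\sqrt q\,dz$. Horizontal and vertical directions, angles, widths and areas refer to these coordinates.

\begin{theorem}[Teichm\"uller; see \cite{RS,Strebel_polygons}]\label{th:Teichmuller}
Let $w$ be an orientation-preserving homeomorphism of $\cir$. There are a number $K_Z\ge1$, a $K_Z$-quasiconformal self-map $F_Z$ of $\disk$ equal to $w$ on $Z$, and polygon differentials $q$ for $Z$ and $q'$ for $w(Z)$, such that in their natural coordinates $F_Z$ is
\[ \xi+i\eta\mapsto K_Z^{1/2}\xi+iK_Z^{-1/2}\eta. \]
\end{theorem}

If $K_Z=1$, then $F_Z$ is a M\"obius map and $q$ can be chosen arbitrarily.

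Let $I$ be a closed arc or the whole circle, and suppose that $K_Z\le B$ for all $Z\subset I$. Let $Z$ increase to a dense subset of $I$. The $B$-quasiconformal self-maps of $\disk$ with three prescribed boundary values form a compact family under uniform convergence on $\overline\disk$. Consequently,
\begin{equation}\label{eq:limit}
 \text{some $B$-quasiconformal self-map of $\disk$ equals $w$ on $I$.}
\end{equation}

A vertical or horizontal \emph{leaf} of $q$ is a trajectory which is a cross-cut of $\disk$, taken with its endpoints, and contains no zero or pole. The circle is a finite union of horizontal and vertical arcs. Vertical leaves end orthogonally on horizontal arcs, and vice versa. We need the following standard facts (compare \cite{Strebel_book}).

\begin{lemma}\label{le:leaves}
Let $q$ be a polygon differential.
\begin{enumerate}
\item Apart from finitely many trajectories, $\disk$ is a disjoint union of finitely many Euclidean rectangles swept out by vertical leaves. The same holds for horizontal leaves.
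\item A vertical and a horizontal leaf meet at most once. If they meet, then each of the four open arcs of $\cir$ between their endpoints contains a pole of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a Jordan domain in $\disk$ bounded by finitely many horizontal and vertical segments, with interior angles $\theta_\nu$, and containing $n$ zeros counted with multiplicity. The Gauss--Bonnet formula gives $\sum(\pi-\theta_\nu)=2\pi+\pi n$. Each $\theta_\nu$ is a positive multiple of $\pi/2$, so at least four of them equal $\pi/2$.

In particular, no vertical trajectory in $\disk$ is closed or meets a horizontal segment twice. By compactness of $\overline\disk$, each one has finite length, and so ends at zeros or on $\cir$. Only finitely many end at a zero or pole. Remove their endpoints, and the zeros and poles, from the horizontal part of $\cir$. This leaves finitely many open intervals, and the leaves issuing from each interval sweep out a rectangle. The horizontal case is the same, and (1) follows.

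We have seen that two leaves meet at most once. If they meet, they cut $\disk$ into four Jordan domains. Each has three right angles on the leaves, and therefore a fourth on its open arc of $\cir$. At a point of $\cir$ where $q$ has order $l\ge-1$, the interior angle of $\disk$ is $(l+2)\pi/2$. So the fourth right angle is at a pole.
\end{proof}

\section{Estimates for the transmission operator}

We first prove the lower bounds on the circle, and then carry them over to $R$.

\subsection{Two families of chords}

For oriented chords $a,b$ of $\disk$ with four distinct endpoints, let $\iota(a,b)$ be $1$ if $b$ crosses $a$ from right to left, $-1$ if it crosses from left to right, and $0$ if they are disjoint. Thus $\iota(b,a)=-\iota(a,b)$.

\begin{lemma}\label{le:chords}
Let $\mathcal A$ and $\mathcal B$ be finite families of oriented chords, with all endpoints distinct. Assume that the chords within each family are pairwise disjoint. Then there are vectors $x_c$, $c\in\mathcal A\cup\mathcal B$, of length at most one in some $\mathbb R^d$, such that
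\[ \langle x_a,x_b\rangle=\frac{\sqrt3}{4}\,\iota(a,b)\qquad\text{whenever $a\in\mathcal A$ and $b\in\mathcal B$ cross.} \]
\end{lemma}

\begin{proof}
Form the graph whose vertices are the chords and whose edges are the crossing pairs. Its components can be treated separately, so assume that it is connected. Fix a chord $c_0$, and let the \emph{level} of a chord be its graph distance from $c_0$. The graph is bipartite. Hence chords of equal level belong to the same family, and the levels of crossing chords differ by exactly one.

Let $\Pi_0,\Pi_1,\dots$ be mutually orthogonal copies of the Euclidean plane $\mathbb C$, one for each level. For each $n$ we will find vectors $p_c\in\Pi_n$ for the chords $c$ of level $n$, and $r_e\in\Pi_n$ for the chords $e$ of level $n+1$, all of length at most one, such that
\begin{equation}\label{eq:one_level}
 \langle p_c,r_e\rangle=\frac{\sqrt3}{2}\,\iota(e,c)\qquad\text{if $c$ and $e$ cross.}
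\end{equation}
For $n=0$ take $p_{c_0}=1$ and $r_e=\frac{\sqrt3}2\iota(e,c_0)$.

For $n\ge1$, let $X$ be the union of the chords of level at most $n-1$. This set is connected. Call the components of $\cir\setminus X$ \emph{gaps}. A chord of level $n$ crosses a chord in $X$, so its endpoints lie in different gaps. A chord $e$ of level $n+1$ is disjoint from $X$, so $X$ lies on one side of it. The closed arc $J_e$ of $\cir$ on the other side of $e$ therefore lies in a single gap.

Choose a point in each gap, and join two of these points by a segment if a chord of level $n$ joins the corresponding gaps. The chords of level $n$ are disjoint, so no two segments cross in $\disk$. The resulting graph is outerplanar and has no loops, so its vertices can be properly coloured with three colours. We use the cube roots of unity in $\Pi_n$ as colours, and write $\chi(\cdot)$ for the colour of the gap containing a given point or arc.

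If $c$ has level $n$ and runs from $c^-$ to $c^+$, and $e$ has level $n+1$, put
\[ p_c=\frac{\chi(c^+)-\chi(c^-)}{\sqrt3},\qquad r_e=\sigma_e\,\chi(J_e), \]
where $\sigma_e=1$ if $J_e$ is on the left of $e$, and $\sigma_e=-1$ otherwise. Both are unit vectors. If $c$ and $e$ cross, then exactly one endpoint $c^\pm$ lies in $J_e$, and $\iota(e,c)=\pm\sigma_e$ with the same sign. Distinct cube roots of unity have inner product $-1/2$, so $\langle p_c,r_e\rangle=\pm\sigma_e\sqrt3/2$. This proves \eqref{eq:one_level}.

Finally put $r_{c_0}=0$, and
\[ x_a=\frac{p_a+r_a}{\sqrt2}\quad(a\in\mathcal A),\qquad x_b=\frac{p_b-r_b}{\sqrt2}\quad(b\in\mathcal B). \]
The two summands lie in orthogonal planes, so these vectors have length at most one. Let $a$ and $b$ cross. Then $\langle x_a,x_b\rangle$ equals $\frac12\langle r_a,p_b\rangle$ if $a$ has the higher level, and $-\frac12\langle p_a,r_b\rangle$ if $b$ does. By \eqref{eq:one_level}, the value is $\frac{\sqrt3}4\iota(a,b)$ in both cases.
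\end{proof}

\subsection{Test functions from polygon differentials}

We now apply Lemma \ref{le:chords} to the vertical and horizontal leaves. Some care is needed because $F_Z$ is known to agree with $w$ only on $Z$.

\begin{proposition}\label{pr:test}
Let $w$, $Z$, $K_Z$ and $q'$ be as in Theorem \ref{th:Teichmuller}, and let $0<B<K_Z$. Then for some $d$ there is a Lipschitz map $U:\overline\disk\to\mathbb R^d$ such that
\[ |\nabla U|^2\le|q'|\ \text{ a.e.}\qquad\text{and}\qquad E(U\circ w)\ge\tfrac3{16}B. \]
In particular $E(U|_{\cir})\le D_\disk(U)\le1$.
\end{proposition}

\begin{proof}
Write $F=F_Z$, and let $\tau=F^{-1}\circ w$ on $\cir$. This homeomorphism preserves orientation and fixes every point of $Z$. Let $0<\delta<1$. The constants below depend on $q$ but not on $\delta$.

Subdivide the rectangles of Lemma \ref{le:leaves}(1) along leaves, and shrink the pieces slightly. We obtain at most $C/\delta$ disjoint closed rectangles $S_i$, swept out by vertical leaves, with widths $s_i\le\delta$ and total area at least $1-\delta$. In the same way we obtain rectangles $T_j$ swept out by horizontal leaves, with widths $t_j\le\delta$. Each rectangle meets $\cir$ in two closed arcs, which we call its \emph{ends}.

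Let $u_i$ be the continuous function on $\overline\disk$ which is $0$ on one side of $S_i$, is $s_i$ on the other side, and is a natural coordinate $\xi$ on $S_i$. Define $v_j$ likewise from $T_j$ and $\eta$. The rectangles contain no zeros or poles, so $u_i\circ F^{-1}$ and $v_j$ are Lipschitz. Set
\[ I_{ij}=\int_{\cir}(u_i\circ\tau)\,dv_j,\qquad\text{so that}\quad |I_{ij}|\le2\delta^2. \]

Call the images under $\tau^{-1}$ of the ends of $S_i$ its \emph{moved ends}. Let $a_i$ be a chord joining the two moved ends, oriented so that the arc on which $u_i\circ\tau=s_i$ is on its left. Let $b_j$ be a chord from the end of $T_j$ on which $v_j$ decreases to the end on which it increases, with $\cir$ traversed counterclockwise. Choose all endpoints distinct and interior to these arcs. The $b_j$ are pairwise disjoint because the $T_j$ are. The $a_i$ are pairwise disjoint because the $S_i$ are and $\tau$ preserves cyclic order. Let $x_{a_i}$ and $x_{b_j}$ be the vectors given by Lemma \ref{le:chords}.

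Call a pair $(i,j)$ \emph{bad} if a moved end of $S_i$ meets an end of $T_j$, and \emph{good} otherwise. If two closed arcs meet, then one contains the initial point of the other. The moved ends are pairwise disjoint, and so are the ends of the $T_j$. The number of bad pairs is therefore at most the total number of these arcs, which is at most $C/\delta$. Hence
\begin{equation}\label{eq:bad}
 \sum_{(i,j)\text{ bad}}|I_{ij}|\le C\delta.
\end{equation}
For a good pair, $u_i\circ\tau$ is constant on each end of $T_j$, and $dv_j$ has mass $-t_j$ on the first end and $t_j$ on the second. Thus $I_{ij}=s_it_j\,\iota(a_i,b_j)$, and
\begin{equation}\label{eq:good}
 \langle x_{a_i},x_{b_j}\rangle I_{ij}=\frac{\sqrt3}4\,s_it_j\,|\iota(a_i,b_j)|\ge0.
\end{equation}

Suppose now that $S_i$ meets $T_j$. The ends contain no poles, so by Lemma \ref{le:leaves}(2) there are four poles which cut $\cir$ into four open arcs containing, alternately, an end of $S_i$ and an end of $T_j$. Since $\tau$ fixes the poles, it preserves each of these arcs. So $(i,j)$ is good, and $a_i$ crosses $b_j$. Moreover, each leaf of $S_i$ meets each leaf of $T_j$ exactly once, so $S_i\cap T_j$ has area $s_it_j$. These intersections have total area at least $1-2\delta$. Together with \eqref{eq:bad} and \eqref{eq:good}, this gives
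\begin{equation}\label{eq:total}
 \sum_{i,j}\langle x_{a_i},x_{b_j}\rangle I_{ij}\ge\frac{\sqrt3}4-C\delta.
\end{equation}

Define
\[ U=K_Z^{1/2}\sum_i(u_i\circ F^{-1})\,x_{a_i},\qquad V=\sum_jv_j\,x_{b_j}. \]
On $F(S_i)$, the function $K_Z^{1/2}u_i\circ F^{-1}$ is the real part of a natural coordinate of $q'$, and elsewhere it is locally constant. The sets $F(S_i)$ are disjoint, so $|\nabla U|^2\le|q'|$ a.e. Similarly $|\nabla V|^2\le|q|$ a.e., and so $E(V|_{\cir})\le1$. By \eqref{eq:pairing} and \eqref{eq:total},
\[ E(U\circ w)^{1/2}\ge\int_{\cir}\langle U\circ w,dV\rangle\ge K_Z^{1/2}\Big(\frac{\sqrt3}4-C\delta\Big). \]
The claim follows on taking $\delta$ small.
\end{proof}

\subsection{The simply connected case}

\begin{theorem}\label{th:circle}
For every quasisymmetry $w$ of $\cir$,
\[ \tfrac3{16}K(w)\le\|C_w\|^2\le K(w)\qquad\text{and}\qquad\tfrac3{16}H(w)\le\|C_w\|_e^2\le H(w). \]
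\end{theorem}

\begin{proof}
The upper bounds are in Lemma \ref{le:composition}. Applying $C_w$ to each component of the map $U$ of Proposition \ref{pr:test} and summing, we obtain $\frac3{16}K_Z\le\|C_w\|^2$ for every $Z$. The first lower bound now follows from \eqref{eq:limit} with $I=\cir$.

For the second, fix $\zeta\in\cir$, $M>\|C_w\|_e^2$ and $B>\frac{16}3M$. We claim that there is a closed arc $I$ centred at $\zeta$ such that $K_Z\le B$ for all $Z\subset I$. If not, there are sets $Z_n$ shrinking to $\zeta$ with $K_{Z_n}>B$. Let $q_n'$ and $U_n$ be the corresponding differentials and maps in Proposition \ref{pr:test}.

By symmetry $\iint_{\sphere}|q_n'|=2$, and the poles of $q_n'$ tend to $w(\zeta)$. So the $q_n'$ form a normal family on compact subsets of $\sphere\setminus\{w(\zeta)\}$. In a M\"obius coordinate which sends $w(\zeta)$ to $\infty$, every limit is an integrable entire function, and is therefore zero. Thus $q_n'\to0$ locally uniformly in $\disk$. Using the Cauchy--Schwarz inequality on a thin annulus along $\cir$, we conclude that
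\[ \varepsilon_n:=\iint_\disk|\nabla U_n|\le\iint_\disk|q_n'|^{1/2}\longrightarrow0. \]
For $l\ne0$, let $e_l$ be the harmonic polynomial with boundary values $e^{-il\theta}$. Green's formula gives $2\pi|l|\,\hat U_n(l)=\iint_\disk\nabla U_n\cdot\nabla e_l$, and $|\nabla e_l|\le\sqrt2\,|l|$. Hence $|\hat U_n(l)|\le\varepsilon_n$, whatever the dimension of the target of $U_n$. Since $E(U_n|_{\cir})\le1$, for every positive integer $N$ we have
\[ \|U_n-\hat U_n(0)\|_2^2\le4\pi N\varepsilon_n^2+1/N. \]
So the left side tends to zero. Summing \eqref{eq:Garding} over the components of $U_n$ gives
\[ \tfrac3{16}B\le E(U_n\circ w)\le M+o(1), \]
contrary to the choice of $B$. This proves the claim.

By \eqref{eq:limit}, some $B$-quasiconformal self-map $F$ of $\disk$ equals $w$ on $I$. The quasisymmetry $F^{-1}\circ w$ is the identity on $I$. Let $G$ be its Beurling--Ahlfors extension, formed in a half-plane model in which $\zeta$ is finite and $\infty$ is a point of $I$, and normalized so that the identity extends to the identity. The value of $G$ at $x+iy$ depends only on the boundary values on $[x-y,x+y]$, so $G$ is the identity near $\zeta$. Thus $F\circ G$ is a quasiconformal extension of $w$ which equals $F$ near $\zeta$, and $H_\zeta(w)\le B$.

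It follows that $H_\zeta(w)\le\frac{16}3\|C_w\|_e^2$ for every $\zeta$. Theorem \ref{th:Fehlmann} finishes the proof.
\end{proof}

Let $\Gamma$ be a single quasicircle in $\sphere$. Let $K$ be the least dilatation of a quasiconformal reflection of the sphere in $\Gamma$, and let $k=(K-1)/(K+1)$. Put
\[ \kappa=\sup_h\frac{|D_{\riem_1}(h)-D_{\riem_2}(h)|}{D_{\riem_1}(h)+D_{\riem_2}(h)}, \]
where $h$ ranges over the non-constant continuous functions on $\sphere$ which are harmonic and of finite energy off $\Gamma$. Then $1/\kappa$ is the Fredholm eigenvalue of $\Gamma$, and by a theorem of K\"uhnau and Schiffer, $\kappa$ is the Grunsky norm of the Riemann map (see \cite{Kuhnau82}).

\begin{corollary}\label{co:sphere}
For a quasicircle in $\sphere$ we have $\frac3{16}K\le\|\Tr\|^2\le K$. Moreover,
\[ \frac{1+k}{1-k}\le\frac{16}3\cdot\frac{1+\kappa}{1-\kappa}\qquad\text{and}\qquad1-k\ge\frac3{16}(1-\kappa). \]
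\end{corollary}

\begin{proof}
Take as collar charts a Riemann map of $\riem_1$ and the conjugate of a Riemann map of $\riem_2$. Then $K=K(w)$ and $\|\Tr\|=\|C_w\|$, so Theorem \ref{th:circle} gives the first claim. Continuous functions are dense in $H^{1/2}$, so $\|\Tr\|^2\le(1+\kappa)/(1-\kappa)$, which gives the second. Adding $1$ to its left side and $16/3$ to its right side gives the third.
\end{proof}

\begin{remark}\label{re:Kuhnau}
K\"uhnau's example $z(1+tz^{-3})^{2/3}$, where $|z|>1$ and $0<t<1$, has extremal Beltrami coefficient $t|z|/z$, so $k=t$. Its Grunsky matrix is $\sum_{j\ge1}t^jG_j$, where $G_j$ is supported on the entries whose indices sum to $3j$. The matrix $G_1$ is $2\sqrt2/3$ times a unitary on the span of the first two basis vectors, and the compression of $G_2$ to that span vanishes. Hence
\[ \kappa=\tfrac{2\sqrt2}3\,t+O(t^3). \]
In particular, $3/16$ cannot be replaced by $1$ in Corollary \ref{co:sphere}.

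Theorem 1 of the preprint \cite{Krushkal24} asserts that $\kappa=t(t+\alpha)/(1+\alpha t)$ along such extremal rays, with $\alpha$ depending on the ray. That identity would imply Corollary \ref{co:sphere} with a better constant. In the example, however, it would force $\alpha=2\sqrt2/3$ and a term $t^2/9$ in the expansion, so it does not hold in general.
\end{remark}

\subsection{Transmission on general compact surfaces}

We return to $R$, $\Gamma$, $\riem_1$ and $\riem_2$ as in Section 2.1. We first determine when transmission exists.

\begin{theorem}\label{th:characterization}
The following are equivalent.
\begin{enumerate}
\item Each $\Gamma_j$ is a quasicircle.
\item Every element of $\Dh(\riem_1)$ has a transmission, and $\Tr$ is bounded.
\item Every element of $\Dh(\riem_1)$ which is continuous up to $\Gamma$ has a transmission.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemmas \ref{le:welding} and \ref{le:composition}(2), each $C_{w_j}$ is bounded on $H^{1/2}$, so $\Tr$ is defined on all of $\Dh(\riem_1)$. It preserves constants, so in estimating $\Tr h$ we may assume that the data of $h$ satisfy $\hat f_1(0)=0$. Then \eqref{eq:energy_compact} and \eqref{eq:Poincare} give
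\[ D_{\riem_2}(\Tr h)\le C\sum_j\|f_j\circ w_j\|_{H^{1/2}}^2\le C\sum_j\|f_j\|_{H^{1/2}}^2\le C\,D_{\riem_1}(h). \]
This proves (2), which clearly implies (3).

Assume (3). For continuous $f\in H^{1/2}$, the function with data $(f,\dots,f)$ has a transmission, so $f\circ w_j\in H^{1/2}$ for each $j$. Lemmas \ref{le:composition}(1) and \ref{le:welding} now give (1).
\end{proof}

\begin{remark}
For quasicircles, $\Tr$ is bounded in the full $(H^{1/2})^m$ norm of the data, whether or not $\riem_1$ is connected. Control of the constant terms was obtained under an additional hypothesis on the quasicircles in \cite{SS_scattering} and \cite[Theorem 2.30]{SS_Schiffer}.
\end{remark}

Next we give the sharp upper bound in terms of one reflection.

\begin{theorem}\label{th:sharp}
Let $m=1$, and suppose that there is a $K$-reflection on a collar of width $L$ in $\riem_2$. Then
\[ \|\Tr\|\le\sqrt K\coth L. \]
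For every $K\ge1$ and $0<L\le\infty$ there is an example in which equality holds.
\end{theorem}

\begin{proof}
Let $\rho:A\to\riem_1$ be the reflection. By Lemma \ref{le:welding} and its proof, $\Gamma$ is a quasicircle, so $\Tr$ is bounded. It therefore suffices to consider $h\in\Dh(\riem_1)$ with continuous data. The functions $h\circ\rho$ and $\Tr h$ have the same boundary values $g$ in the chart of $A$. By Lemma \ref{le:energy},
\[ D_{\riem_2}(\Tr h)\le\coth L\,E(g)\le\coth^2L\,D_A(h\circ\rho)\le K\coth^2L\,D_{\riem_1}(h). \]

For sharpness, let $L<\infty$. On the cylinder $0<t\le L$, $\theta\in\mathbb R/2\pi\mathbb Z$, define
\[ \alpha=\sinh t\cos\theta+i\cosh t\sin\theta,\qquad\beta=K\cosh t\cos\theta-i\sinh t\sin\theta. \]
The map $\alpha=\sinh(t+i\theta)$ is conformal, and $\beta$ is $\cosh(t+i\theta)$ followed by $x+iy\mapsto Kx-iy$. Each maps the open cylinder bijectively onto the interior of an ellipse with a segment removed. Let $\riem_2$ and $\riem_1$ be the full interiors of the ellipses for $\alpha$ and $\beta$ respectively. Sew them by the analytic identification $\alpha(L,\theta)\sim\beta(L,\theta)$. Then $\beta\circ\alpha^{-1}$ is a $K$-reflection on a collar of width $L$.

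The functions $x/(K\cosh L)$ on $\riem_1$ and $x/\sinh L$ on $\riem_2$ both equal $\cos\theta$ on the seam. Their energies are $\pi K^{-1}\tanh L$ and $\pi\coth L$, and the ratio is $K\coth^2L$. For $L=\infty$, take $\riem_2=\disk$, let $\riem_1$ be its image under $x+iy\mapsto Kx-iy$, sew by this map, and use the functions $x/K$ and $x$.
\end{proof}

In these examples the seam is analytic, so $Q(\Gamma)=1$. Thus no function of $Q(\Gamma)$ alone bounds $\|\Tr\|$ from above. We can now prove the estimates \eqref{eq:intro_essential} and \eqref{eq:intro_norm}.

\begin{theorem}\label{th:main}
Let $R$ be a compact Riemann surface, and let $\Gamma$ be a finite union of disjoint quasicircles separating $R$ into $\riem_1$ and $\riem_2$, with $\riem_1$ connected. Then
\[ \tfrac3{16}\,Q(\Gamma)\le\|\Tr\|_e^2\le Q(\Gamma). \]
In particular, there is a $K$-reflection near $\Gamma$ for every $K>\frac{16}3\|\Tr\|^2$.

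If $\Gamma$ is a single curve, with collars of widths $L_1$ and $L_2$ and welding map $w$, then also
\[ \tfrac3{16}\tanh L_1\tanh L_2\,K(w)\le\|\Tr\|^2\le\coth L_1\coth L_2\,K(w). \]
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{eq:essential_equal}
 \|\Tr\|_e=\max_j\|C_{w_j}\|_e.
\end{equation}
Identify $\Dh(\riem_1)$ modulo constants with the space of data satisfying $\hat f_1(0)=0$. By \eqref{eq:Poincare} and \eqref{eq:energy_compact}, the Dirichlet norm on this space is equivalent to the norm of $(H^{1/2})^m$.

Let $h_n$ be a weakly null sequence, with data $(f_{n,j})$. Each $C_{w_j}$ is bounded on $H^{1/2}$, so both $f_{n,j}$ and $f_{n,j}\circ w_j$ tend to zero weakly in $H^{1/2}$, and hence strongly in $L^2$. By \eqref{eq:energy_compact},
\[ D_{\riem_1}(h_n)=\sum_jE(f_{n,j})+o(1),\qquad D_{\riem_2}(\Tr h_n)=\sum_jE(f_{n,j}\circ w_j)+o(1). \]
If $M>\max_j\|C_{w_j}\|_e^2$, then \eqref{eq:Garding} gives $D_{\riem_2}(\Tr h_n)\le M\,D_{\riem_1}(h_n)+o(1)$. This proves that the left side of \eqref{eq:essential_equal} is at most the right.

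For the reverse inequality, fix $j$, and take any weakly null sequence $g_n$ in $H^{1/2}$ with mean zero and $E(g_n)=1$. Let $h_n$ have data $g_n$ on $\Gamma_j$ and zero on the other curves. Then $h_n$ is weakly null, and the same two identities give $\limsup E(g_n\circ w_j)\le\|\Tr\|_e^2$. This proves \eqref{eq:essential_equal}.

By Lemma \ref{le:welding}, $Q(\Gamma)=\max_jH(w_j)$. So the estimate for $\|\Tr\|_e$ follows from \eqref{eq:essential_equal} and Theorem \ref{th:circle}. The statement about reflections follows because $\|\Tr\|_e\le\|\Tr\|$.

For a single curve, applying \eqref{eq:energy_explicit} on both sides of $\Gamma$ gives
\[ \tanh L_1\tanh L_2\,\|C_w\|^2\le\|\Tr\|^2\le\coth L_1\coth L_2\,\|C_w\|^2, \]
and Theorem \ref{th:circle} yields the last assertion.
\end{proof}

\end{document}
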